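\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{algorithm}{\underline{Algorithm}}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\mathop{\mathtt{tr}}}
\newcommand{\off}{\mathop{\mathtt{off}}}

\begin{document}

\title{Copy Complexity of Two-Party Quantum State Discrimination
with Two-Way Classical Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers two parties, A and B, who share $t$ copies of one
of $N$ known orthogonal pure states and must identify it without error
by \emph{local operations and classical communication} (LOCC). Each
party may measure its shares of all the copies jointly. Bennett
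\emph{et al.} asked in 1999 whether more than two copies are ever
needed. We prove that, already for two parties, no fixed number of
copies is enough: some sets need $\Omega(\sqrt{\log N/\log\log N})$
copies, even with separable measurements. When every state carries at
least $E$ bits of min-entropy of entanglement, we show that
$O(1+(\log N)/E)$ copies suffice, and that this order is optimal for
all $E\ge\sqrt{\log N\log\log N}$. For arbitrary states we lower the
general bound of $N-1$ copies to $O(\sqrt N\log N)$. The protocols
extend the rank-one decomposition technique that makes semidefinite
relaxation exact in relay beamforming. They also distinguish any
$c\sqrt d/\log^2d$ orthogonal maximally entangled states of local
dimension $d$ from one copy, which doubles the best known exponent.
\end{abstract}

\begin{IEEEkeywords}
Copy complexity, entanglement, LOCC, rank-one decomposition, state
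discrimination.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{L}{ocal} operations and classical communication (LOCC)
is the standard model of distributed quantum information processing.
Separated parties may act on their own systems in any way, but may
exchange only classical messages. This restriction matters even for
reading a classical message. Orthogonal states can always be told apart
by a receiver who holds the whole system, whereas Bennett \emph{et al.}
\cite{Bennett} found orthogonal product states that two separated
receivers cannot tell apart. A natural measure of this loss is the
\emph{copy complexity}, the number of copies of the state that makes
error-free local decoding possible. The authors of \cite{Bennett} had no
example that needed more than two copies, and asked whether one exists.

Walgate \emph{et al.} \cite{Walgate} showed that one copy suffices for
two orthogonal pure states. Discarding one candidate per copy then
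handles $N$ states with $N-1$ copies; see also \cite{Bandy11}. For
bipartite product states this was lowered to $\lceil N/4\rceil$ in
\cite{Shu}, and two copies suffice for generalized Bell states
\cite{Ghosh}. In the other direction, Banik \emph{et al.} \cite{Banik}
found two-qubit bases that need three copies if the copies are measured
one after another. That bound does not cover \emph{collective}
measurements, in which each party processes all its shares together.
Bandyopadhyay \cite{Bandy26} showed that this distinction matters for
separable measurements on two qubits. Li, Wang, and Zheng \cite{LWZ}
recently studied the power and the limits of collective local
measurements, including whether a fixed number of copies serves every
orthonormal basis of a distributed system. We know of no earlier
unbounded lower bound for collective measurements with two parties. A
lower bound for many parties does not give one, because merging parties
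enlarges the class of allowed measurements.

A related line of work asks how many maximally entangled states in
$\C^d\otimes\C^d$ can always be distinguished from one copy. The number
is at most $d$ \cite{Nath05}, and one-way communication can fail for
three states in arbitrarily large dimension \cite{Nath13}. Lim
\cite{Lim} recently proved that a single feedback message raises the
number to $d^{1/4}$, up to logarithmic factors, and deduced that nine
copies suffice for any such set when $d$ is large. This is the result
closest to our upper bounds.

In this paper, we approach these questions with a technique from relay
beamforming. Zhang, Liang, Chai, and Cui \cite{ZLCC} solved a non-convex
design problem for the two-way relay channel in two steps. They first
confined the unknown matrix to the span of the channel vectors. They
then split a relaxed semidefinite solution into rank-one terms that each
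respect a trace constraint, using the decomposition of \cite{SZ},
\cite{YZ}, and solved a linear program in the weights of these terms.
Error-free local decoding also asks for a rank-one decomposition under
trace constraints. However, there are $N(N-1)$ constraints rather than
two, and all the terms must be kept because each is a possible
measurement outcome. We obtain the following results.
\begin{itemize}
\item The two-party copy complexity is unbounded. Some sets of $N$
orthogonal pure states need $\Omega(\sqrt{\log N/\log\log N})$ copies
under collective separable measurements, and hence under every LOCC
protocol. This answers the question of \cite{Bennett} for two parties,
with no restriction on the protocol.

\item A two-way protocol completes the rank-one decomposition whenever
each state has $(2+o(1))\log N$ bits of min-entropy of entanglement.
Together with the lower bound, this shows that the worst-case copy
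complexity at entanglement $E$ is $\Theta(1+(\log N)/E)$ for all
$E\ge\sqrt{\log N\log\log N}$. For maximally entangled states it
improves the exponent $1/4$ of \cite{Lim} to $1/2$, and nine copies to
five, at the price of $O(\log N)$ rounds.

\item Every set of $N$ orthogonal bipartite pure states can be
distinguished with $O(\sqrt N\log N)$ copies.
\end{itemize}

Section \ref{sec:model} casts LOCC as a matrix splitting problem.
Section \ref{sec:protocols} gives the protocols, and Section
\ref{sec:hard} constructs the hard sets. Section \ref{sec:analysis}
derives the bounds on copy complexity, and Section \ref{sec:conclusion}
states what remains open. The longer proofs are in the appendices.

{\it Notation}: $M^T$ and $M^H$ are the transpose and the conjugate
transpose of $M$, and $\|M\|$ and $\|M\|_F$ are its operator and
Frobenius norms. $X\succeq0$ means that $X$ is positive semidefinite
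(PSD). The matrix $\off(G)$ is $G$ with its diagonal set to zero.
$\mathcal{CN}(0,I)$ is the standard circular complex Gaussian law, and
$e_i$ is a standard basis vector. Logarithms are to base 2. The letters
$c$ and $C$ denote positive absolute constants that may change from line
to line.

\section{System Model}\label{sec:model}

Parties A and B hold $\C^{d_A}$ and $\C^{d_B}$, where the dimensions are
finite but otherwise arbitrary. The candidates are $N\ge2$ orthonormal
vectors
\begin{equation}
\psi_i=\sum_x e_x\otimes M_ie_x,\qquad M_i\in\C^{d_B\times d_A},\qquad
\tr(M_i^HM_j)=\delta_{ij}.
\end{equation}
The largest squared Schmidt coefficient of $\psi_i$ is
$\lambda_i=\|M_i\|^2$, and $-\log\lambda_i$ is its \emph{min-entropy of
entanglement}. Taking $t$ copies replaces $M_i$ by $M_i^{\otimes t}$ and
$\lambda_i$ by $\lambda_i^t$.

At any stage of a protocol, the outcomes so far correspond to a
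measurement operator $X^T\otimes Y$ with $X,Y\succeq0$. The unnormalized
candidates at that stage have the Gram matrix
\begin{equation}
G(X,Y)=\big[\tr(M_i^HYM_jX)\big]_{i,j=1}^N .
\end{equation}
A measurement by A splits $X$ into a finite sum of PSD matrices, one per
outcome, and every such splitting is realized by a measurement. The same
holds for B and $Y$. We call $(X,Y)$ \emph{solvable} if some finite tree
of splittings starts from it and ends only in pairs whose Gram matrix
has at most one nonzero diagonal entry. Positive scalar factors do not
affect solvability. The states are perfectly distinguishable by LOCC if
$(I,I)$ is solvable. We use two basic cases.
\begin{itemize}
\item[(S1)] If $X=vv^H$ and $G(X,Y)$ is diagonal, then $(X,Y)$ is
solvable, since B holds one of the orthogonal vectors $Y^{1/2}M_iv$.
\item[(S2)] If $G(X,Y)$ is diagonal with at most two nonzero entries,
then $(X,Y)$ is solvable. This is the theorem of \cite{Walgate} that two
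orthogonal pure states are perfectly distinguishable by LOCC.
\end{itemize}

The copy complexity of a set is the least $t$ for which the states
$\psi_i^{\otimes t}$ are perfectly distinguishable by LOCC. Let
$\tau(N,E)$ be its maximum over all sets of $N$ states, in all
dimensions, with $\lambda_i\le2^{-E}$ for every $i$. The unrestricted
worst case is $\tau(N)=\tau(N,0)$.

Our lower bounds hold for the larger class of \emph{separable}
measurements, whose operators are finite sums of tensor products of PSD
matrices. This class is closed and contains every LOCC measurement. The
lower bounds therefore also cover protocols with infinitely many rounds,
and limits of protocols with vanishing error.

\section{Discrimination by Rank-One Decomposition}\label{sec:protocols}

By (S1), it would suffice to split $I$ into rank-one terms that all
satisfy $\off G(vv^H,I)=0$. For $N=2$ this is a single complex trace
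constraint, and such a decomposition exists \cite{Walgate}. For $N\ge3$
it need not exist \cite{Nath13}. We first obtain a weaker decomposition
that always exists, and then finish it with the help of B.

\subsection{Decomposition under Orthogonality Constraints}

Let $L$ be the smallest power of two with $L\ge48^2N^2$. We sample $L$
rank-one terms at random and meet the constraints by a linear program in
their weights.

\begin{theorem}\label{thm:decomp}
Let $\mathcal G$ be a set of $L$-tuples of vectors in $\C^{d_A}$ that
has probability at least $1/2$ under independent $\mathcal{CN}(0,I)$
sampling. Then $I$ is a finite sum of positive multiples of matrices
\begin{equation}\label{eq:X}
X=\sum_{l=1}^Lw_lv_lv_l^H,\qquad (v_1,\ldots,v_L)\in\mathcal G,\qquad
\tfrac12\le w_l\le\tfrac32,\qquad \off G(X,I)=0 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:decomp}.
\end{IEEEproof}

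\begin{remark}
Theorem \ref{thm:decomp} lets A enforce, at \emph{every} outcome, any
property that random vectors have half of the time. This is how
probabilistic estimates lead to zero error below. Reweighting a random
sample to match prescribed moments is a known device in cubature; see,
e.g., \cite{HLO}.
\end{remark}

\subsection{Interference Cancellation with Feedback}

Fix an outcome (\ref{eq:X}), and collect the possible signals at B in
the matrices $T_l=[M_1v_l,\ldots,M_Nv_l]$. For
$\mathcal A\subseteq\{1,\ldots,L\}$, put
$X_{\mathcal A}=\sum_{l\in\mathcal A}w_lv_lv_l^H$. Then
\begin{equation}\label{eq:g}
\off G(X_{\mathcal A},Y)=\sum_{l\in\mathcal A}g_l,\qquad
g_l=w_l\off(T_l^HYT_l).
\end{equation}
The matrix $g_l$ is the interference among the candidates in the $l$th
term. These matrices sum to zero, but their sum over half of the terms
in general does not. The next lemma shows that B can adjust all of them
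independently by small changes of $Y$.

\begin{lemma}\label{lem:control}
Suppose that $\lambda_i\le\lambda\le c_0/(N^2\log^4N)$ for all $i$,
where $c_0$ is a small enough absolute constant. For independent
$v_l\sim\mathcal{CN}(0,I)$, the following both hold with probability at
least $1/2$.
\begin{itemize}
\item[(a)] $\|T_l^HT_{l'}-\delta_{ll'}I\|_F\le\xi_0:=CN\sqrt\lambda\log N$
for all $l,l'$.
\item[(b)] For all Hermitian $D_1,\ldots,D_L$, there is a Hermitian
$\Delta$ with $T_l^H\Delta T_l=D_l$ for all $l$ and
$\|\Delta\|_F^2\le2\sum_l\|D_l\|_F^2$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:control}.
\end{IEEEproof}

B cannot simply replace $Y$ by $Y+\Delta$, because the outcomes of a
measurement must add up to $Y$. We therefore choose $\Delta$ so that
$Y+\Delta$ suits one way of halving $\mathcal A$, while $Y-\Delta$ suits
another.

\begin{algorithm}\label{alg}
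$ $
\begin{itemize}
\item {\bf Given} an outcome (\ref{eq:X}) with properties (a) and (b).
\item {\bf Initialize} $\mathcal A=\{1,\ldots,L\}$, $Y=I$.
\item {\bf Repeat}
\begin{itemize}
\item[1.] Among all $s_1,s_2:\mathcal A\to\{\pm1\}$ with
$\sum s_1=\sum s_2=\sum s_1s_2=0$, pick a pair that minimizes
$\|h_1\|_F^2+\|h_2\|_F^2$, where $h_b=\sum_{l\in\mathcal A}s_b(l)g_l$.
\item[2.] Find the Hermitian $\Delta$ of least Frobenius norm with
$w_lT_l^H\Delta T_l=(s_2(l)h_2-s_1(l)h_1)/|\mathcal A|$ for all
$l\in\mathcal A$.
\item[3.] B splits $Y=\frac12(Y+\Delta)+\frac12(Y-\Delta)$ and announces
the sign. Set $Y\leftarrow Y\pm\Delta$ accordingly.
\item[4.] A halves $\mathcal A$, and hence splits $X_{\mathcal A}$,
according to $s_1$ if the sign was $+$ and to $s_2$ otherwise. Replace
$\mathcal A$ by the half that occurs.
\end{itemize}
\item {\bf Until} $|\mathcal A|=2$.
\end{itemize}
\end{algorithm}

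One more exchange of the same kind reaches rank one, which gives the
following single-copy result.

\begin{theorem}\label{thm:single}
There is an absolute constant $c_1>0$ such that any $N$ orthogonal pure
states with $\lambda_i\le c_1/(N^2\log^4N)$ for all $i$ are perfectly
distinguishable by LOCC, with one copy and $O(\log N)$ rounds.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:single}.
\end{IEEEproof}

\subsection{Nearly Product States}

Theorem \ref{thm:single} needs many copies when some $\lambda_i$ is
close to one. For such states we use Theorem \ref{thm:decomp} with a
different set $\mathcal G$. Let $a_i$ and $b_i$ be leading Schmidt
vectors of $\psi_i$, that is, unit vectors with
$(a_i\otimes b_i)^H\psi_i=\sqrt{\lambda_i}$. Call a group of states
\emph{separated} if $|a_i^Ha_j|\le0.9$ for all its pairs, or if
$|b_i^Hb_j|\le0.9$ for all its pairs.

\begin{lemma}\label{lem:weak}
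There is an absolute constant $0<\epsilon_0\le1/32$ such that every
separated group of $k\ge2$ orthogonal states with
$\lambda_i\ge1-\epsilon_0$ has copy complexity at most $C\log k$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:weak}.
\end{IEEEproof}

\section{Sets That Require Many Copies}\label{sec:hard}

A successful separable measurement decomposes the identity into rank-one
product terms, each of which annihilates all candidates but one. We now
build states for which this is impossible. The states are indexed by a
square array. Those in one row use a small common subspace at A, and
those in one column use a small common subspace at B. As in the
reduction to the channel span in \cite{ZLCC}, a product term matters
only through its restrictions to these subspaces. It will thus have too
few variables to annihilate so many states.

\subsection{Construction}

Fix positive integers $t,n,m$, and let $r=(n+1)m$. Label a basis of
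$\C^{2^n}$ by a symbol $*$ and by the binary strings of length less than
$n$. For $p\in\{0,1\}^n$, define
\begin{equation}
\alpha_{p,0}=2^{-n/2}e_*,\qquad
\alpha_{p,\ell}=(-1)^{p_\ell}\,2^{(\ell-1-n)/2}\,e_{p_1\cdots p_{\ell-1}},
\quad 1\le\ell\le n .
\end{equation}
The vectors $\alpha_p=\sum_\ell\alpha_{p,\ell}$ form the Haar wavelet
matrix. Terms with different $\ell$ are orthogonal, and
\begin{equation}\label{eq:haar}
\sum_{\ell=0}^n\alpha_{p,\ell}^H\alpha_{p',\ell}=\delta_{pp'} .
\end{equation}
Indeed, the sum is $2^{-n}(1+\sum_{\ell=1}^n2^{\ell-1})=1$ for $p=p'$.
If $p$ and $p'$ first differ in position $j$, it is
$2^{-n}(1+\sum_{\ell=1}^{j-1}2^{\ell-1}-2^{j-1})=0$.

Identify $\C^r$ with $\C^{n+1}\otimes\C^m$, and define
$K_p:\C^r\to\C^{2^n}\otimes\C^m$ by
$K_p(e_\ell\otimes y)=\alpha_{p,\ell}\otimes y$. Given unitaries
$U_{\ell\ell'}$ on $\C^m\otimes\C^m$, define
$J:\C^m\otimes\C^m\to\C^r\otimes\C^r$ by
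\begin{equation}\label{eq:J}
Jx=\sum_{\ell,\ell'=0}^n e_\ell\otimes e_{\ell'}\otimes U_{\ell\ell'}x,
\end{equation}
where A holds $e_\ell$ and the first factor $\C^m$, and B holds the
rest. For unit vectors $x_{pq}\in\C^m\otimes\C^m$, the candidates are
\begin{equation}\label{eq:states}
\psi_{pq}=(K_p\otimes K_q)Jx_{pq},\qquad p,q\in\{0,1\}^n .
\end{equation}
The matrix $K_p^HK_{p'}$ is block diagonal with blocks
$(\alpha_{p,\ell}^H\alpha_{p',\ell})I$. Hence (\ref{eq:haar}) gives
\[
J^H(K_p^HK_{p'}\otimes K_q^HK_{q'})J=\delta_{pp'}\delta_{qq'}I .
\]
The $4^n$ states (\ref{eq:states}) are therefore orthonormal for
\emph{every} choice of the $U_{\ell\ell'}$ and $x_{pq}$. Note also that
the ranges of all the $K_p$ contain $e_*\otimes\C^m$.

\subsection{Choice of the Parameters}

Below, $z^{\otimes t}$ is always regrouped so that the $t$ factors of A
come first. The first lemma chooses the unitaries so that the range of
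$J$ detects every nonzero polynomial that a product term can generate.

\begin{lemma}\label{lem:J}
If $m\ge2(n+1)\,t!$, there are unitaries $U_{\ell\ell'}$ arbitrarily
close to $I$ with the following property. For
$u,w\in(\C^r)^{\otimes t}$, if the polynomial
$z\mapsto(u\otimes w)^Tz^{\otimes t}$ vanishes on the range of $J$, then
it vanishes on all of $\C^r\otimes\C^r$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:J}.
\end{IEEEproof}

The second lemma shows that one point of this range per cell of the
array is enough.

\begin{lemma}\label{lem:x}
Fix $J$, and let $2^n\ge3r^t$. There is a dense set of arrays $(x_{pq})$
of unit vectors with the following property. If
$u_p,w_q\in(\C^r)^{\otimes t}$ are such that none of the polynomials
$f_{pq}(x)=(u_p\otimes w_q)^T(Jx)^{\otimes t}$ is identically zero, then
$f_{pq}(x_{pq})\ne0$ for at least two pairs $(p,q)$.
\end{lemma}
\begin{IEEEproof}
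See Appendix \ref{app:x}.
\end{IEEEproof}

\begin{theorem}\label{thm:hard}
Suppose that
\begin{equation}\label{eq:cond}
m\ge2(n+1)\,t!\qquad\text{and}\qquad 2^n\ge3\big((n+1)m\big)^t .
\end{equation}
Then there are $4^n$ orthogonal pure states in
$\C^{2^nm}\otimes\C^{2^nm}$, all with $\lambda_i\le2/m$, that no
separable measurement on $t$ copies distinguishes perfectly.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:hard}.
\end{IEEEproof}

\begin{remark}
For every $t$, (\ref{eq:cond}) holds with $m=2(n+1)\,t!$ once $n$ is
large. For example, $t=2$, $n=25$, $m=104$ gives a set that needs at
least three copies. Adding states cannot lower the copy complexity, so
it is also unbounded over complete orthonormal bases of
$\C^d\otimes\C^d$. The requirement of zero error is essential here. Our
hard sets lie arbitrarily close to a set that one copy distinguishes.
\end{remark}

\section{Copy Complexity Analysis}\label{sec:analysis}

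We now combine the two preceding sections, first for general $N$ and $E$
and then in the regimes where the bounds take a simple form.

\subsection{Copy Bounds}

\begin{theorem}\label{thm:main}
For all sufficiently large $N$ and all $E>0$,
\begin{equation}\label{eq:main}
c\min\left\{\frac{\log N}{E},\ \sqrt{\frac{\log N}{\log\log N}}\right\}
\ \le\ \tau(N,E)\ \le\
\left\lceil\frac{2\log N+4\log\log N+C}{E}\right\rceil .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

\begin{theorem}\label{thm:general}
For all sufficiently large $N$,
\begin{equation}\label{eq:general}
c\sqrt{\frac{\log N}{\log\log N}}\ \le\ \tau(N)\ \le\ C\sqrt N\log N .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:general}.
\end{IEEEproof}

\subsection{Asymptotic Results}

If $E\ge\sqrt{\log N\log\log N}$, the minimum in (\ref{eq:main}) is its
first term. Since at least one copy is always needed, the two sides then
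agree up to a constant factor.

\begin{corollary}
Uniformly for $E\ge\sqrt{\log N\log\log N}$, we have
$\tau(N,E)=\Theta(1+(\log N)/E)$. The same order holds if separable
measurements are allowed.
\end{corollary}

Maximally entangled states in $\C^d\otimes\C^d$ have $\lambda_i=1/d$,
and an orthogonal set of them has $N\le d^2$ members. Applying Theorem
\ref{thm:single} to one copy and to five copies gives the following.

\begin{corollary}
Any $N\le c\sqrt d/\log^2d$ orthogonal maximally entangled states in
$\C^d\otimes\C^d$ are perfectly distinguishable by LOCC from one copy.
For all sufficiently large $d$, five copies suffice for every orthogonal
set of such states.
\end{corollary}

\section{Conclusion and Future Work}\label{sec:conclusion}

This paper treated error-free local discrimination as a rank-one
decomposition problem under trace constraints. A count of variables
showed that, for any fixed number of copies, there are two-party sets
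for which no such decomposition exists. Random sampling, linear
reweighting, and feedback produced the decomposition once the copies
together hold about $2\log N$ bits of entanglement. The two results
determine the order of the worst-case copy complexity for
$E\ge\sqrt{\log N\log\log N}$.

We have not determined the order for smaller $E$. In particular, the gap
in (\ref{eq:general}) is wide, and it is open whether polylogarithmically
many copies always suffice. By Theorem \ref{thm:main}, only nearly
product states could prevent this. It is also open how small the
dimension of a set that needs three copies can be.

\appendices

\section{Proof of Theorem \ref{thm:decomp}}\label{app:decomp}

First, let $A_1,\ldots,A_\nu$, with $1\le\nu\le N^2$, be traceless
Hermitian matrices that are orthonormal in the Frobenius inner product.
Put $z_l=(v_l^HA_jv_l)_{j\le\nu}\in\mathbb R^\nu$. We claim that, with
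probability at least $3/4$, the origin is an interior point of
\[
\mathcal Z=\Big\{\sum_lw_lz_l:\ \tfrac12\le w_l\le\tfrac32\Big\}.
\]
For a unit vector $\theta$, diagonalizing $\sum_j\theta_jA_j$ gives
$\theta^Tz_l=\sum_a\mu_a(\zeta_a-1)$, where the $\zeta_a$ are
independent unit exponentials and $\sum_a\mu_a^2=1$. This variable has
mean 0, variance 1, and fourth moment $3+6\sum_a\mu_a^4\le9$. By
H\"older's inequality, $\Ex|\theta^Tz_l|\ge1/3$. Let
\[
D=\sup_{\|\theta\|\le1}\sum_l\big(\Ex|\theta^Tz_l|-|\theta^Tz_l|\big)\ge0 .
\]
Symmetrization and the contraction principle \cite[Ch.~4]{LT} give
$\Ex D\le2\Ex\|\sum_l\pm z_l\|\le2\sqrt{L\nu}$, where the signs are
independent and uniform. Also, $\Ex\|\sum_lz_l\|\le\sqrt{L\nu}$. By
Markov's inequality, $D+2\|\sum_lz_l\|<L/3$ except with probability at
most $12\sqrt{\nu/L}\le1/4$. On this event, every unit $\theta$
satisfies
\[
\max_{z\in\mathcal Z}\theta^Tz=\theta^T\sum_lz_l+\frac12\sum_l|\theta^Tz_l|
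\ge-\Big\|\sum_lz_l\Big\|+\frac12\Big(\frac L3-D\Big)>0 .
\]
This proves the claim. Since $\mathcal G$ has probability at least
$1/2$, some tuple of nonzero vectors in $\mathcal G$ has this property.

Next, let $\mathcal L$ be the real span of the Hermitian matrices
$M_i^HM_j+M_j^HM_i$ and $\sqrt{-1}\,(M_i^HM_j-M_j^HM_i)$, $i<j$. Its
elements are traceless, and $\dim\mathcal L\le N^2-N$. A Hermitian $X$
satisfies $\off G(X,I)=0$ exactly when $X\perp\mathcal L$. Let
$\mathcal K$ be the convex hull of the nonzero matrices (\ref{eq:X}),
normalized to trace one. It is nonempty by the claim applied to a basis
of $\mathcal L$, or trivially if $\mathcal L=0$. Both $\mathcal K$ and
$I/d_A$ lie in the affine space $\{X:\tr X=1,\ X\perp\mathcal L\}$.

Suppose that $I/d_A\notin\mathcal K$. Separation within this affine
space gives a traceless Hermitian $H\perp\mathcal L$ with $\|H\|_F=1$
and $\tr(HX)\ge0$ on $\mathcal K$. Apply the claim to an orthonormal
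basis of $\mathcal L$ together with $H$. As the origin is interior to
$\mathcal Z$, some weights give an $X$ as in (\ref{eq:X}) with
$\tr(HX)<0$, a contradiction. Thus $I/d_A\in\mathcal K$.

\section{Proof of Lemma \ref{lem:control}}\label{app:control}

We use two known inequalities. Gaussian hypercontractivity
\cite[Ch.~5]{Janson} says that a polynomial $f$ of degree at most two in
Gaussian variables satisfies $\|f\|_{L^p}\le(p-1)\|f\|_{L^2}$ for
$p\ge2$. By Minkowski's inequality, the same holds for the Euclidean
norm of a vector of such polynomials. Second, independent PSD matrices
$W_j$ of size $s\times s$ satisfy \cite{Tropp}
\begin{equation}\label{eq:tropp}
\Ex\Big\|\sum_jW_j\Big\|\le2\Big\|\sum_j\Ex W_j\Big\|
+C\log(2s)\,\Ex\max_j\|W_j\| .
\end{equation}
The decoupling step follows the treatment of matrices with independent
columns in \cite{Vershynin}. Write $\epsilon=N^2\lambda\le1$ and
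$\Lambda=\log N$, and recall that $L\le CN^2$. We also use
$\Ex|v^HAv-\tr A|^2=\Ex|v^HAv'|^2=\|A\|_F^2$ for independent
$v,v'\sim\mathcal{CN}(0,I)$.

Let $\Phi_l$ be the linear map $F\mapsto T_lFT_l^H$ between matrix
spaces with the Frobenius inner product. Its adjoint is
$\Phi_l^*(\Delta)=T_l^H\Delta T_l$. Let $P$ be the orthogonal projection
onto the span of all $M_iM_j^H$, and set $Z_l=(I-P)\Phi_l$.

\emph{Entry bounds.} Each entry of $T_l^HT_{l'}-\delta_{ll'}I$ has
second moment $\|M_i^HM_j\|_F^2\le\lambda$, so the squared Frobenius
norm has mean at most $\epsilon$. Let $\{H_\alpha\}$ be an orthonormal
basis of the range of $P$; it has at most $N^2$ elements. Then
\[
\Ex\|P\Phi_l\|_F^2=\sum_{i,j}\Big(\|M_iM_j^H\|_F^2
+\sum_\alpha\|M_i^HH_\alpha M_j\|_F^2\Big)\le\epsilon+\epsilon^2 .
\]
Let $\xi$ be the maximum of all the norms
$\|T_l^HT_{l'}-\delta_{ll'}I\|_F$ and $\|P\Phi_l\|_F$. There are at most
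$2L^2$ of them, so hypercontractivity with $p=\log(2L^2)$ gives
\begin{equation}\label{eq:xi}
(\Ex\xi^4)^{1/4}\le\eta:=C\Lambda\sqrt\epsilon .
\end{equation}
Hence (a) holds with $\xi_0=2\eta$, except with probability at most
$1/16$. Moreover,
$Z_l^*Z_{l'}=\Phi_l^*\Phi_{l'}-(P\Phi_l)^*P\Phi_{l'}$ and
$\Phi_l^*\Phi_{l'}(F)=(T_l^HT_{l'})F(T_l^HT_{l'})^H$. Therefore
\begin{equation}\label{eq:blocks}
\|Z_l^*Z_l-I\|\le2\xi+2\xi^2,\qquad \|Z_l^*Z_{l'}\|\le2\xi^2\quad(l\ne l').
\end{equation}

\emph{Covariance bound.} For any matrix $H$, put $H'=(I-P)H$. Then
$\tr(M_i^HH'M_j)=0$ for all $i,j$, and so
$\Ex\|Z_l^*H\|_F^2=\sum_{i,j}\|M_i^HH'M_j\|_F^2\le N^2\lambda^2\|H\|_F^2$.
Thus
\begin{equation}\label{eq:cov}
L\,\|\Ex Z_lZ_l^*\|\le C\epsilon^2 .
\end{equation}

\emph{Decoupling.} Let $Z=[Z_1,\ldots,Z_L]$ and
$\beta=\Ex\|Z^*Z-I\|<\infty$, so that $\Ex\|Z\|^2\le1+\beta$. For an
index set $S$, let $Z_S$ consist of the blocks in $S$. Condition on the
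blocks outside $S$, and apply (\ref{eq:tropp}) to the block diagonal
matrices $W_j=\bigoplus_{l\notin S}Z_l^*Z_jZ_j^*Z_l$, $j\in S$. With
(\ref{eq:xi})--(\ref{eq:cov}), this gives
\[
\Ex\max_{l\notin S}\|Z_S^*Z_l\|^2\le C\epsilon^2(1+\beta)+C\Lambda\eta^4 .
\]
Now condition on the blocks in $S$, and apply (\ref{eq:tropp}) to
$W_l=Z_S^*Z_lZ_l^*Z_S$, $l\notin S$. We obtain
\[
\Ex\|Z_S^*Z_{S^c}\|^2\le C\Lambda\epsilon^2(1+\beta)+C\Lambda^2\eta^4 .
\]
The block off-diagonal part of $Z^*Z$ is four times the average, over
all $S$, of its restriction to the blocks in $S\times S^c$. It follows
that
\[
\beta\le2\eta+2\eta^2+C\big(\Lambda\epsilon^2(1+\beta)+\Lambda^2\eta^4\big)^{1/2}.
\]
Here $\epsilon\le c_0/\Lambda^4$ and $\eta\le C\sqrt{c_0}/\Lambda$. For
small $c_0$ this forces $\beta\le1/8$. Then $\|Z^*Z-I\|\le1/2$ with
probability at least $3/4$, and on that event
\[
\Big\|\sum_l\Phi_l(F_l)\Big\|_F^2\ge\Big\|\sum_lZ_l(F_l)\Big\|_F^2
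\ge\frac12\sum_l\|F_l\|_F^2\qquad\text{for all }F_1,\ldots,F_L .
\]
The adjoint map $\Delta\mapsto(T_l^H\Delta T_l)_l$ therefore has a right
inverse of norm at most $\sqrt2$. Taking the Hermitian part of a
solution proves (b). Both properties hold with probability at least
$11/16$.

\section{Proof of Theorem \ref{thm:single}}\label{app:single}

Take $c_1\le c_0$ and $\lambda=c_1/(N^2\log^4N)$, so that
$\xi_0\le C\sqrt{c_1}/\log N$. A first measures according to Theorem
\ref{thm:decomp}, with $\mathcal G$ the event in Lemma
\ref{lem:control}. The parties then run Algorithm \ref{alg}. Initially
$\sum_lg_l=0$ and $\max_l\|g_l\|_F\le3\xi_0/2$.

Consider a round with $a=|\mathcal A|\ge4$,
$\sum_{l\in\mathcal A}g_l=0$, and
$\gamma=\max_{l\in\mathcal A}\|g_l\|_F$. Divide $\mathcal A$ uniformly
at random into four equal parts. Give $s_1$ the values $(+,+,-,-)$ and
$s_2$ the values $(+,-,+,-)$ on these parts. For $l\ne l'$ we have
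$\Ex s_b(l)s_b(l')=-1/(a-1)$, and hence
$\Ex\|h_b\|_F^2=\frac a{a-1}\sum_{l\in\mathcal A}\|g_l\|_F^2$. The
minimizing pair thus satisfies
\[
\|h_1\|_F^2+\|h_2\|_F^2\le\tfrac83a\gamma^2 .
\]
Put $d_l=(s_2(l)h_2-s_1(l)h_1)/a$. These matrices are Hermitian with
zero diagonal, and
\[
\sum_{l\in\mathcal A}d_l=0,\qquad
\sum_{l\in\mathcal A}\|d_l\|_F^2\le\tfrac83\gamma^2,\qquad
\|d_l\|_F\le3\gamma/\sqrt a .
\]
Property (b), with $D_l=d_l/w_l$ on $\mathcal A$ and $D_l=0$ elsewhere,
gives $\|\Delta\|_F\le5\gamma$.

Under $Y\pm\Delta$, the matrix $g_l$ becomes $g_l\pm d_l$. These still
sum to zero over $\mathcal A$, and
\[
\sum_{l\in\mathcal A}s_1(l)(g_l+d_l)=h_1-h_1=0,\qquad
\sum_{l\in\mathcal A}s_2(l)(g_l-d_l)=h_2-h_2=0 .
\]
So the interference sums to zero on each half used in Step 4. In this
round $\gamma$ grows by a factor of at most $1+3/\sqrt a$. The product
of these factors over $a=4,8,16,\ldots$ converges. Hence
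$\gamma\le C\xi_0$ and $\|Y-I\|_F\le C\xi_0\log L\le C\sqrt{c_1}$
throughout. For small $c_1$, all the matrices $Y\pm\Delta$ are PSD, so
every step is a valid measurement.

It remains to treat $|\mathcal A|=2$, say $\mathcal A=\{1,2\}$. Put
$u_l=\sqrt{w_l}\,v_l$, $R_l=\sqrt{w_l}\,T_l$, and
$u_\pm=(u_1\pm u_2)/\sqrt2$. Then
\[
X_{\mathcal A}=u_1u_1^H+u_2u_2^H=u_+u_+^H+u_-u_-^H .
\]
Let $g=g_1=-g_2$ and $h=\frac12\off(R_1^HYR_2+R_2^HYR_1)$. By (a) and
the bound on $Y-I$, both have Frobenius norm at most $C\sqrt{c_1}$. By
(a) again, $R=[R_1,R_2]$ satisfies $R^HR\succeq I/4$. Define
\[
\Delta=R(R^HR)^{-1}\begin{bmatrix}-g&h\\h&g\end{bmatrix}(R^HR)^{-1}R^H .
\]
Then $\|\Delta\|_F\le C\sqrt{c_1}$, so B can perform Step 3 once more.
For the sign $+$, we have $\off G(u_lu_l^H,Y+\Delta)=0$ for $l=1,2$. For
the sign $-$, we have
\[
\off G(u_\pm u_\pm^H,Y-\Delta)=\tfrac12(2g-2g)\pm(h-h)=0 .
\]
A uses the matching decomposition of $X_{\mathcal A}$, and (S1) finishes
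the protocol. The number of rounds is $O(\log L)=O(\log N)$.

\section{Proof of Lemma \ref{lem:weak}}\label{app:weak}

By symmetry between the parties, assume that $|b_i^Hb_j|\le0.9$ for
$i\ne j$. We work with $t$ copies and apply Theorem \ref{thm:decomp}
with $N=k$. Let $V=[v_1,\ldots,v_L]$ have independent Gaussian columns,
and let $\mathcal S_i$ be the range of $M_i^{\otimes t}V$. We first show
that, for a suitable $t\le C\log k$, with probability at least $1/2$,
\begin{equation}\label{eq:angle}
|y^Hy'|\le1/k\quad\text{for all unit }y\in\mathcal S_i,\
y'\in\mathcal S_j,\ i\ne j .
\end{equation}

Fix $\kappa=10^{-3}$ and $\epsilon_0=8^{-2/\kappa}$. For
$T\subseteq\{1,\ldots,t\}$, let $P_{i,T}$ be the tensor product of
$I-b_ib_i^H$ on the copies in $T$ and $b_ib_i^H$ on the others. Put
$Q_i=\sum_{|T|>\kappa t}P_{i,T}$. If $|T|,|T'|\le\kappa t$, then
$\|P_{i,T}P_{j,T'}\|\le0.9^{(1-2\kappa)t}$. By the entropy bound on
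binomial sums, there are at most $2^{0.012t}$ such sets $T$. Hence
\begin{equation}\label{eq:low}
\|(I-Q_i)(I-Q_j)\|\le0.92^t .
\end{equation}

Next we bound $Q_i$ on $\mathcal S_i$. Put
$\epsilon=1-\lambda_i\le\epsilon_0$. If $\epsilon=0$, then $Q_i$
vanishes on $\mathcal S_i$. Otherwise, let $s=\log(2L)$ and assume that
$\kappa t\ge2s$. In the Schmidt bases, the rows of $M_i^{\otimes t}V$
are independent standard Gaussian rows, scaled by products of Schmidt
coefficients. Consider the rows whose index has exactly $s$ non-leading
entries, and group them by the ordered list of those entries. Each group
has $\binom ts\ge2L$ rows with a common scale. The squared scales, one
per group, sum to
$\omega=(1-\epsilon)^{t-s}\epsilon^s\ge2^{-t}\epsilon^s$.

Thus $W=(M_i^{\otimes t}V)^HM_i^{\otimes t}V$ dominates $\omega$ times a
convex combination of $L\times L$ complex Wishart matrices with $2L$
degrees of freedom. The inverse of such a matrix has expected trace
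$L/(2L-L)=1$ \cite{TV}. By convexity of the trace of the inverse,
$\Ex\tr W^{-1}\le1/\omega$. On the other hand,
$\Ex\|Q_iM_i^{\otimes t}V\|_F^2\le L2^t\epsilon^{\kappa t}$. Apply
Markov's inequality to both quantities. Except with probability
$1/(2k)$, every unit $y\in\mathcal S_i$ satisfies
\[
\|Q_iy\|^2\le\|Q_iM_i^{\otimes t}V\|_F^2\,\tr W^{-1}
\le16k^2L\,4^t\epsilon^{\kappa t-s}\le16k^2L\,2^{-t}.
\]
Since $|y^Hy'|\le\|Q_iy\|+\|Q_jy'\|+\|(I-Q_i)(I-Q_j)\|$, a union bound
and (\ref{eq:low}) give (\ref{eq:angle}) for some $t\le C\log k$.

Let A measure according to Theorem \ref{thm:decomp}, with $\mathcal G$
the event (\ref{eq:angle}), and fix an outcome $X$. Let the columns of
$B_i$ be an orthonormal basis of $\mathcal S_i$. Put
$B=[B_1,\ldots,B_k]$ and $\Gamma=B^HB$. The diagonal blocks of $\Gamma$
are identities and the other blocks have norm at most $1/k$, so $\Gamma$
is invertible. We use the block form of the standard splitting of a
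diagonally dominant matrix \cite{Boman}. For $i<j$, let $\Gamma^{ij}$
have the blocks $(i,i)$ and $(j,j)$ equal to $I/(k-1)$, the blocks
$(i,j)$ and $(j,i)$ equal to those of $\Gamma$, and all other blocks
zero. Then $\Gamma^{ij}\succeq0$ and $\sum_{i<j}\Gamma^{ij}=\Gamma$.

Party B splits $I$ into $Y_0=I-B\Gamma^{-1}B^H$ and the matrices
$Y_{ij}=B\Gamma^{-1}\Gamma^{ij}\Gamma^{-1}B^H$. We have $G(X,Y_0)=0$.
Since $B^HY_{ij}B=\Gamma^{ij}$, the matrix $G(X,Y_{ij})$ is supported on
the indices $i,j$, and its $(i,j)$ entry equals that of $G(X,I)$, which
is zero. Now (S2) applies.

\section{Proof of Lemma \ref{lem:J}}\label{app:J}

Let $R=t!$. View $F\in(\C^r)^{\otimes t}\otimes(\C^r)^{\otimes t}$ as an
$r^t\times r^t$ matrix when speaking of its rank. Call an arbitrary
$r^2\times m^2$ matrix $J$ \emph{bad} if $F^TJ^{\otimes t}=0$ for some
nonzero $F$ of rank at most $R$. Such $F$ form a projective variety, and
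projection along a projective variety is a closed map \cite{Harris}. The
bad matrices therefore form an algebraic set. We show that it is a
proper subset by giving one matrix that is not bad. This way of passing
from one example to generic subspaces is used for tensor powers in
\cite{CCH}, and our example adapts the diagonal construction of
\cite{CMW}.

Let $\mathcal V\subseteq\C^r\otimes\C^r$ be spanned by the vectors
\[
\sum_{\substack{0\le i,j<r\\ i+j=\sigma}}j^s\,e_i\otimes e_j,\qquad
0\le\sigma\le2r-2,\quad0\le s<R,
\]
where $0^0=1$. Since $\dim\mathcal V\le2rR\le m^2$, it is the range of
some $J$. Suppose that a nonzero $F$ of rank $\rho\le R$ annihilates
$\mathcal V^{\otimes t}$. Index its entries by
$i,j\in\{0,\ldots,r-1\}^t$. Then
\begin{equation}\label{eq:anti}
\sum_{i+j=\sigma}\phi(j)F_{ij}=0
\end{equation}
for every $\sigma\in\mathbb Z^t$ and every polynomial $\phi$ of degree
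less than $R$ in each variable.

Write $F=\sum_{a=1}^\rho u_aw_a^T$, where all $u_a\ne0$ and the $w_a$
are a basis of the row space in echelon form. That is, the
lexicographically largest indices $j_a$ in the supports of the $w_a$ are
distinct. Let $i_a$ be the largest index in the support of $u_a$, and
let $\sigma$ be the largest of the sums $i_a+j_a$. Lexicographic order
respects addition. So $u_aw_a^T$ contributes to the set $i+j=\sigma$
only if $i_a+j_a=\sigma$, and then only at $(i_a,j_a)$. These positions
are distinct, so $F$ has between 1 and $R$ nonzero entries on this set,
all in different columns. A product of at most $R-1$ affine functions of
$j$ vanishes at exactly all but one of these columns. This contradicts
(\ref{eq:anti}).

Hence some nonzero polynomial in the entries of $J$ vanishes on all bad
matrices. Every $r^2\times m^2$ matrix has the form (\ref{eq:J}) with
arbitrary blocks $U_{\ell\ell'}$. Substitute
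$U_{\ell\ell'}=\exp(\sqrt{-1}\,H_{\ell\ell'})$ in this polynomial. The
result is a nonzero entire function of the complex matrices
$H_{\ell\ell'}$. Hermitian matrices are a real form of the complex
matrices, so this function cannot vanish for all Hermitian
$H_{\ell\ell'}$ near zero. There are thus unitaries arbitrarily close to
$I$ for which $J$ is not bad.

Finally, take such a $J$, and suppose that $(u\otimes w)^Tz^{\otimes t}$
vanishes on its range. Average over permutations of the copies:
\[
F=\frac1{t!}\sum_{\pi}(\pi u)\otimes(\pi w).
\]
This tensor has rank at most $R$, and
$F^Tz^{\otimes t}=(u\otimes w)^Tz^{\otimes t}$ for all $z$. It defines a
symmetric $t$-linear form, so polarization gives $F^TJ^{\otimes t}=0$.
Therefore $F=0$, and the polynomial vanishes identically.

\section{Proof of Lemma \ref{lem:x}}\label{app:x}

We count dimensions, as was done for generic states in \cite{WS}. Put
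$N=4^n$, and for now let the $x_{pq}$ range over all of $\C^{m^2}$. Let
$\Omega$ be the set of families $(u_p,w_q)$ for which no $f_{pq}$ is
identically zero. It is a Zariski-open subset of a space of dimension
$2^{n+1}r^t$.

Fix a cell $(p_0,q_0)$. Consider the pairs consisting of a point of
$\Omega$ and an array with $f_{pq}(x_{pq})=0$ in all other cells. They
form a constructible set. Over a fixed point of $\Omega$, each of $N-1$
separate vectors $x_{pq}$ is confined to a hypersurface. The set
therefore has dimension at most
\[
2^{n+1}r^t+Nm^2-(N-1)<Nm^2,
\]
because $N-2^{n+1}r^t\ge2^nr^t>1$. Its projection onto the space of
arrays lies in a proper algebraic subset. The arrays outside the union
of these subsets, over all $(p_0,q_0)$, are dense and have the required
property. The $f_{pq}$ are homogeneous, so normalizing each $x_{pq}$
preserves the property.

\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}

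Let $\chi=m^{-1/2}\sum_{j=1}^me_j\otimes e_j$. If all $U_{\ell\ell'}=I$
and all $x_{pq}=\chi$, then
$\psi_{pq}=\alpha_p\otimes\alpha_q\otimes\chi$, whose largest squared
Schmidt coefficient is $1/m$. Choose the $U_{\ell\ell'}$ near $I$ by
Lemma \ref{lem:J}, and then the $x_{pq}$ near $\chi$ by Lemma
\ref{lem:x}. By continuity, we can keep all these coefficients at most
$2/m$.

Suppose that a separable measurement distinguishes the states
$\psi_{pq}^{\otimes t}$ perfectly. Refine it into rank-one product
operators. These sum to the identity, and each has nonzero probability
for at most one candidate. Let $\varphi=e_*\otimes e_1$, a local vector.
Some operator in the sum does not annihilate
$(\varphi\otimes\varphi)^{\otimes t}$. Thus there are local $t$-copy
vectors $u$ and $w$ such that
\begin{equation}\label{eq:cover}
(u\otimes w)^T(\varphi\otimes\varphi)^{\otimes t}\ne0,
\end{equation}
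while $(u\otimes w)^T\psi_{pq}^{\otimes t}\ne0$ for at most one pair
$(p,q)$.

Put $u_p=(K_p^{\otimes t})^Tu$ and $w_q=(K_q^{\otimes t})^Tw$. The
vector $\varphi$ lies in the range of every $K_p$. So by
(\ref{eq:cover}), none of the polynomials
$z\mapsto(u_p\otimes w_q)^Tz^{\otimes t}$ on $\C^r\otimes\C^r$ is
identically zero. By Lemma \ref{lem:J}, no $f_{pq}$ is identically zero.
By Lemma \ref{lem:x}, the numbers
$f_{pq}(x_{pq})=(u\otimes w)^T\psi_{pq}^{\otimes t}$ are nonzero for at
least two pairs, a contradiction.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

The upper bound is Theorem \ref{thm:single} applied to $t$ copies, with
$t$ chosen so that $2^{-tE}\le c_1/(N^2\log^4N)$. This argument works
for every $N\ge2$.

For the lower bound, set
\[
n=\Big\lfloor\frac{\log N}2\Big\rfloor,\qquad
t=\Big\lfloor\frac14\min\Big\{\frac nE,\sqrt{\frac n{\log n}}\Big\}\Big\rfloor,
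\qquad m=\max\big\{2(n+1)\,t!,\ \lceil2^{E+1}\rceil\big\}.
\]
It suffices to show that $\tau(N,E)\ge t+1$. This is trivial for $t=0$.
For $t\ge1$ and large $n$,
\[
t\log\big((n+1)m\big)\le t\big(E+t\log t+2\log(n+1)+2\big)
\le\frac n4+\frac n{16}+O\big(\sqrt{n\log n}\big)\le n-2 .
\]
So (\ref{eq:cond}) holds. Theorem \ref{thm:hard} gives $4^n\le N$ states
with $\lambda_i\le2/m\le2^{-E}$ for which $t$ copies are not enough. To
reach exactly $N$ states, add sufficiently entangled states on new local
dimensions.

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

The lower bound is (\ref{eq:main}) with $E=1$. For the upper bound,
place all states with $\lambda_i\le1-\epsilon_0$ in one group. By
Theorem \ref{thm:single}, this group has copy complexity $O(\log N)$.
Every other state satisfies
$\|\psi_i-a_i\otimes b_i\|\le\sqrt{2\epsilon_0}$. By orthogonality, any
two of these other states satisfy
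\begin{equation}\label{eq:ab}
|a_i^Ha_j|\,|b_i^Hb_j|\le2\sqrt{2\epsilon_0}\le\tfrac12 .
\end{equation}

We claim that any $k$ of them contain a separated group of size at least
$\sqrt k$. Take a maximal subset with $|a_i^Ha_j|\le0.9$ for all its
pairs. If it has fewer than $\sqrt k$ members, then some member $i_0$
has $|a_{i_0}^Ha_j|>0.9$ for at least $\sqrt k$ indices $j$. By the
triangle inequality for angles between lines, any two of these indices
satisfy $|a_j^Ha_{j'}|>2(0.9)^2-1=0.62$. Then (\ref{eq:ab}) gives
$|b_j^Hb_{j'}|\le0.9$, which proves the claim.

Removing such a group lowers $\sqrt k$ by at least $1/2$. The whole set
is therefore partitioned into at most $2\sqrt N+1$ groups. Using Lemma
\ref{lem:weak}, each group has copy complexity $O(\log N)$. Run the
protocol of each group on fresh copies, and keep the one candidate that
it returns. The true state is kept, because the protocol of its own
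group makes no error. Finally, (S2) discards one false candidate per
additional copy. The total is $O(\sqrt N\log N)$ copies.

\begin{thebibliography}{99}

\bibitem{Bennett} C. H. Bennett, D. P. DiVincenzo, C. A. Fuchs, T. Mor,
E. Rains, P. W. Shor, J. A. Smolin, and W. K. Wootters, ``Quantum
nonlocality without entanglement,'' \emph{Phys. Rev. A}, vol. 59,
p. 1070, 1999.

\bibitem{Walgate} J. Walgate, A. J. Short, L. Hardy, and V. Vedral,
``Local distinguishability of multipartite orthogonal quantum states,''
\emph{Phys. Rev. Lett.}, vol. 85, p. 4972, 2000.

\bibitem{Bandy11} S. Bandyopadhyay, ``More nonlocality with less
purity,'' \emph{Phys. Rev. Lett.}, vol. 106, 210402, 2011.

\bibitem{Shu} H. Shu, ``Locality of orthogonal product states via
multiplied copies,'' arXiv:2010.13384.

\bibitem{Ghosh} S. Ghosh, G. Kar, A. Roy, and D. Sarkar,
``Distinguishability of maximally entangled states,'' \emph{Phys. Rev.
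A}, vol. 70, 022304, 2004.

\bibitem{Banik} M. Banik, T. Guha, M. Alimuddin, G. Kar, S. Halder, and
S. S. Bhattacharya, ``Multicopy adaptive local discrimination: Strongest
possible two-qubit nonlocal bases,'' \emph{Phys. Rev. Lett.}, vol. 126,
210505, 2021.

\bibitem{Bandy26} S. Bandyopadhyay, ``Perfect discrimination of an
orthogonal $2\otimes2$ basis may require collective separable
measurements on two copies,'' arXiv:2610.16138.

\bibitem{LWZ} M.-S. Li, Y.-L. Wang, and Z.-J. Zheng, ``Power and limits
of collective local measurements in multicopy state discrimination,''
arXiv:2609.07233.

\bibitem{Nath05} M. Nathanson, ``Distinguishing bipartite orthogonal
states using LOCC: Best and worst cases,'' \emph{J. Math. Phys.},
vol. 46, 062103, 2005.

\bibitem{Nath13} M. Nathanson, ``Three maximally entangled states can
require two-way local operations and classical communication for local
discrimination,'' \emph{Phys. Rev. A}, vol. 88, 062316, 2013.

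\bibitem{Lim} Y. Lim, ``Polynomial separation between one-way and
two-way LOCC in discrimination of maximally entangled states,''
arXiv:2610.04288.

\bibitem{ZLCC} R. Zhang, Y.-C. Liang, C. C. Chai, and S. Cui, ``Optimal
beamforming for two-way multi-antenna relay channel with analogue
network coding,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 27, no. 5,
pp. 699--712, 2009.

\bibitem{SZ} J. F. Sturm and S. Zhang, ``On cones of nonnegative
quadratic functions,'' \emph{Math. Oper. Res.}, vol. 28, no. 2,
pp. 246--267, 2003.

\bibitem{YZ} Y. Ye and S. Zhang, ``New results on quadratic
minimization,'' \emph{SIAM J. Optim.}, vol. 14, no. 1, pp. 245--267,
2003.

\bibitem{HLO} S. Hayakawa, T. Lyons, and H. Oberhauser, ``Estimating the
probability that a given vector is in the convex hull of a random
sample,'' \emph{Probab. Theory Related Fields}, vol. 185, 2023.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach
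Spaces}. Springer, 1991.

\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge
Univ. Press, 1997.

\bibitem{Tropp} J. A. Tropp, ``The expected norm of a sum of independent
random matrices: An elementary approach,'' in \emph{High Dimensional
Probability VII}. Birkh\"auser, 2016.

\bibitem{Vershynin} R. Vershynin, ``Introduction to the non-asymptotic
analysis of random matrices,'' in \emph{Compressed Sensing: Theory and
Applications}. Cambridge Univ. Press, 2012.

\bibitem{TV} A. M. Tulino and S. Verd\'u, \emph{Random Matrix Theory and
Wireless Communications}. Now Publishers, 2004.

\bibitem{Boman} E. G. Boman, D. Chen, O. Parekh, and S. Toledo, ``On
factor width and symmetric H-matrices,'' \emph{Linear Algebra Appl.},
vol. 405, pp. 239--248, 2005.

\bibitem{Harris} J. Harris, \emph{Algebraic Geometry: A First Course}.
Springer, 1992.

\bibitem{CCH} T. S. Cubitt, J. Chen, and A. W. Harrow, ``Superactivation
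of the asymptotic zero-error classical capacity of a quantum channel,''
\emph{IEEE Trans. Inf. Theory}, vol. 57, no. 12, pp. 8114--8126, 2011.

\bibitem{CMW} T. Cubitt, A. Montanaro, and A. Winter, ``On the dimension
of subspaces with bounded Schmidt rank,'' \emph{J. Math. Phys.},
vol. 49, 022107, 2008.

\bibitem{WS} J. Walgate and A. J. Scott, ``Generic local
distinguishability and completely entangled subspaces,'' \emph{J. Phys.
A}, vol. 41, 375305, 2008.

\end{thebibliography}

\end{document}
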